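\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ov}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of quasi-invariance for the energy critical NLS]
{A short proof of the quasi-invariance of Gaussian measures for the $3d$ energy critical nonlinear Schr\"odinger equation}
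\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Tzvetkov proved that the Gaussian measure with covariance $(1-\Delta)^{-s}$, $s\geq 10$, is quasi-invariant under the defocusing quintic Schr\"odinger flow on $\T^3$. We give a short proof of this theorem, valid for all $s>5$. We linearize the flow around the coarse part of the random datum and show that the resulting conditionally Gaussian approximations converge in total variation. The only dispersive ingredient is one integration by parts in time in the linearized equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A measure is quasi-invariant under a flow when the flow preserves its null sets. For Gaussian measures, translations and linear maps are covered by the theorems of Cameron--Martin and Feldman--H\'ajek (see \cite{Bog}). Ramer's theorem \cite{Ra} covers certain nonlinear perturbations of the identity with values in the Cameron--Martin space. Its hypothesis asks for more smoothing than the nonlinear Schr\"odinger equation (NLS) provides.

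The study of this question for Hamiltonian PDE's began with \cite{Tz}. For one-dimensional equations of Schr\"odinger type, see for instance \cite{DT,FT,Kn,OT,PTV}. The usual method is to truncate the equation, apply Liouville's theorem, and control the variation of the Cameron--Martin norm, most often after adding a correction to it. Sun and Tzvetkov \cite{ST} carried this method to the energy critical NLS on $\T^3$. Their proof combines a normal form reduction, weighted Gaussian measures, Wiener chaos estimates for ten-linear expressions, a cancellation between paired frequencies, and an approximation theory in critical spaces. On $\T^2$, Tolomeo and Visciglia \cite{TV} use modified energies in physical space, and they also obtain local $L^p$ bounds on the density. Coe \cite{Coe} shows that quasi-invariance can fail in higher dimensions.

The purpose of this paper is to prove the theorem of \cite{ST} by a direct comparison of Gaussian measures, which needs none of the five ingredients just listed.

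\subsection{Main result}
Consider the equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^4u,\qquad (t,x)\in\R\times\T^3,\qquad \T^3=(\R/2\pi\Z)^3 .
\end{equation}
By the work of Ionescu--Pausader \cite{IP} and Herr--Tataru--Tzvetkov \cite{HTT}, it defines a global continuous flow $\Phi(t)$ on $H^2(\T^3)$. The precise statements are recalled in Appendix~\ref{app}. Let $\mu_s$ be the law of
\[
\sum_{k\in\Z^3}\frac{g_k}{m(k)}\,\e^{ik\cdot x},\qquad m(k):=\sqrt{1+|k|^{2s}},
\]
where the $g_k$ are independent standard complex Gaussian variables.\footnote{We take their real and imaginary parts to be of variance one. With another normalization, one multiplies the operator $\Lambda_N$ below by a constant and the proof is unchanged.} For $s>\frac72$, this is a measure on $H^2(\T^3)$.

\begin{thm}\label{thm:main}
Let $s>5$. Then $\Phi(t)_*\mu_s\ll\mu_s\ll\Phi(t)_*\mu_s$ for every $t\in\R$.
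\end{thm}

The case $s\geq10$ is \cite[Theorem~1.1]{ST}. Since $(1+|k|^2)^s/m(k)^2-1$ is square summable, Kakutani's theorem shows that $\mu_s$ may be replaced by the Gaussian measure with covariance $(1-\Delta)^{-s}$. As in \cite{ST}, the result is qualitative. We do not treat the range $\frac52<s\leq5$.

Here is the idea of the proof. For each dyadic $N$ we write the random datum as a sum $\phi=\phi_N+\eta_N$ of independent Gaussian fields, where $\phi_N$ has frequencies at most $N$ and $\eta_N$ is small. We replace $\Phi(t)\phi$ by its first order Taylor expansion
\[
Z_N=\Phi(t)\phi_N+D\Phi(t)(\phi_N)\,\eta_N .
\]
We leave a small amount of noise in \emph{every} Fourier mode of $\eta_N$, so that the law of $\eta_N$ is equivalent to $\mu_s$. Conditionally on the coarse scales, both $Z_N$ and $Z_{N/2}$ are then nondegenerate Gaussian fields. Their means are close by Taylor's formula, and their covariances are close in Hilbert--Schmidt norm by an estimate on the linearized equation. It follows that the laws of the $Z_N$, suitably localized, are absolutely continuous with respect to $\mu_s$ and converge in total variation. Absolute continuity therefore passes to the limit.

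Several ingredients have precedents. Conditionally Gaussian approximations were used to construct densities in finite dimension by Fournier--Printems \cite{FP} and Debussche--Romito \cite{DR}. Letting the fine scales of a random datum evolve by a linear equation whose coefficients depend on the coarse scales is an idea of Bringmann \cite{Br}, developed by Deng--Nahmod--Yue \cite{DNY}. The decomposition of a covariance into scales is standard in renormalization theory \cite{BBS}, and exchanging one summand at a time is Lindeberg's method. Inequality \eqref{weightdiff} is a two-frequency version of the mean value bound in \cite[Lemma~4.1]{ST}. For the passage from short to long times, compare \cite{FT}.

In Section~\ref{sec:approx} we define $Z_N$ and state two deterministic estimates. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:mean} and~\ref{sec:cov}.

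\section{The linearized flow and the Gaussian approximations}\label{sec:approx}

We fix $s>5$. Implicit constants depend only on $s$, and constants denoted by $C_R$ depend only on $s$ and $R$. We write $\jb k=(1+|k|^2)^{1/2}$ and $\|f\|_{H^j}=\|\jb k^j\widehat f(k)\|_{\ell^2}$. We regard $L^2$ as a \emph{real} Hilbert space, with scalar product $(f,g)=\operatorname{Re}\sum_k\widehat f(k)\ov{\widehat g(k)}$. Operators are real-linear, and adjoints and Hilbert--Schmidt norms refer to this scalar product.

Let $(e_n)_{n\in\N}$ enumerate the orthonormal basis formed by the functions $\e^{ik\cdot x}$ and $i\e^{ik\cdot x}$. We identify a distribution with its sequence of coordinates in $\R^\N$. These coordinates generate the Borel $\sigma$-algebras of $L^2$ and $H^2$.

\subsection{A decomposition of the Gaussian measure}
For $N=1,2,4,\dots$, set
\[
\lambda_N(k):=\max\big(N^s,m(k)\big),\qquad \omega_N(k):=N^{-s}\lambda_N(k),\qquad \Lambda_N:=\lambda_N(D),
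\]
and let $\omega_\infty:=1$. For $j\in\{0,2\}$ and $N\leq\infty$, let $H^j_N$ be the space with norm
\[
\|f\|_{N,j}:=\|\omega_N(D)f\|_{H^j},
\]
and let $B_{N,R}$ be the closed centered ball of radius $R$ in $H^2_N$.

Given independent standard complex Gaussian variables $g_{N,k}$, define
\[
w_N:=\sum_{k\in\Z^3}\big(\lambda_{N/2}(k)^{-2}-\lambda_N(k)^{-2}\big)^{\frac12}\,g_{N,k}\,\e^{ik\cdot x},\qquad N=2,4,8,\dots
\]
The coefficient of $g_{N,k}$ is at most $(N/2)^{-s}$. It vanishes unless $m(k)<N^s$, in which case $|k|<N$ and $\omega_N(k)=1$. Hence
\begin{equation}\label{sizew}
\E\|w_N\|_{H^j}^2\lesssim N^{3+2j-2s},\qquad j\in\{0,2\}.
\end{equation}
In particular $\phi:=\sum_Nw_N$ converges in $H^2$ almost surely. Set
\[
\phi_N:=\sum_{M\leq N}w_M,\qquad \eta_N:=\sum_{M>N}w_M,\qquad \mathcal F_N:=\sigma(w_M:M\leq N).
\]
The variances telescope and $\lambda_1=m$, so we have the following facts.
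\begin{itemize}
\item[(a)] The law of $\phi=\phi_N+\eta_N$ is $\mu_s$.
\item[(b)] The field $\eta_N$ is independent of $\mathcal F_N$, and the coordinates of $\Lambda_N\eta_N$ are independent standard real Gaussian variables.
\item[(c)] The law of $\eta_N$ is equivalent to $\mu_s$, because $\lambda_N(k)=m(k)$ for all but finitely many $k$.
\item[(d)] The norms $\|\cdot\|_{N,j}$ and $\|\cdot\|_{H^j}$ agree on $\phi_{N/2}$, $w_N$ and $\phi_N$.
\end{itemize}

\subsection{The approximations and the two key estimates}
For $\varphi\in H^2$ and $u(t)=\Phi(t)\varphi$, let $L_\varphi(t):z(0)\mapsto z(t)$ be the solution operator of the linearized equation
\begin{equation}\label{lin}
i\partial_tz+\Delta z=V_uz+W_u\ov z,\qquad V_u:=3|u|^4,\quad W_u:=2|u|^2u^2 .
\end{equation}
Since $H^2\subset L^\infty$, the operator $L_\varphi(t)$ is bounded on $L^2$ and depends continuously on $\varphi\in H^2$. For a fixed time $t$, our approximation of $\Phi(t)\phi$ is
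\begin{equation}\label{ZN}
Z_N:=\Phi(t)\phi_N+L_{\phi_N}(t)\eta_N .
\end{equation}
As $\eta_{N/2}=w_N+\eta_N$, the previous approximation can be written with the same noise:
\begin{equation}\label{ZN2}
Z_{N/2}=\big[\Phi(t)\phi_{N/2}+L_{\phi_{N/2}}(t)w_N\big]+L_{\phi_{N/2}}(t)\eta_N .
\end{equation}
The next two propositions compare the conditional means and covariances of these fields.

\begin{prop}[Estimate of the means]\label{prop:mean}
For every $R>0$ there are $T_R\in(0,1]$ and $C_R$ such that the following holds for all $N\leq\infty$, $|t|\leq T_R$ and $\varphi,\psi\in B_{N,R}$. We have $\Phi(t)\varphi\in H^2_N$, the operator $L_\varphi(t)$ is bounded on $H^0_N$, and
\[
\big\|\Phi(t)\psi-\Phi(t)\varphi-L_\varphi(t)(\psi-\varphi)\big\|_{N,0}\leq C_R\|\psi-\varphi\|_{N,2}\|\psi-\varphi\|_{N,0}.
\]
\end{prop}

For $N<\infty$, we can therefore define a bounded operator on $L^2$ by
\[
\Gamma_{N,\varphi}:=\big(\Lambda_NL_\varphi(t)\Lambda_N^{-1}\big)\big(\Lambda_NL_\varphi(t)\Lambda_N^{-1}\big)^* .
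\]

\begin{prop}[Estimate of the covariances]\label{prop:cov}
After decreasing $T_R$ and increasing $C_R$, we have, for all $N<\infty$, $|t|\leq T_R$ and $\varphi,\psi\in B_{N,R}$,
\[
\tfrac12\Id\leq\Gamma_{N,\varphi}\leq2\,\Id,\qquad
\|\Gamma_{N,\varphi}-\Gamma_{N,\psi}\|_{\HS}\leq C_R\|\varphi-\psi\|_{N,2}.
\]
In particular, since $\Gamma_{N,0}=\Id$, the operator $\Gamma_{N,\varphi}-\Id$ is Hilbert--Schmidt.
\end{prop}

\section{Proof of the quasi-invariance assuming the two estimates}\label{sec:proof}

\subsection{Comparison of Gaussian measures}
For $a\in L^2$ and a bounded positive symmetric operator $\Gamma$ on $L^2$, let $\cN(a,\Gamma)$ be the Gaussian measure on $\R^\N$ with means $(a,e_n)$ and covariances $(\Gamma e_n,e_{n'})$. We write $\dTV(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|$. The following lemma is a standard quantitative form of the Cameron--Martin and Feldman--H\'ajek theorems.

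\begin{lem}\label{lem:gauss}
Let $a,a'\in L^2$ and $\frac12\Id\leq\Gamma,\Gamma'\leq2\,\Id$. Then
\begin{equation}\label{TV}
\dTV\big(\cN(a,\Gamma),\cN(a',\Gamma')\big)\lesssim\|a-a'\|_{L^2}+\|\Gamma-\Gamma'\|_{\HS}.
\end{equation}
If $\Gamma-\Id$ is Hilbert--Schmidt, then $\cN(a,\Gamma)\ll\cN(0,\Id)$.
\end{lem}

\begin{proof}
Borel sets can be approximated by cylinder sets for the sum of the two measures. Passing to finitely many coordinates preserves the hypotheses and does not increase the right hand side of \eqref{TV}. So it suffices to prove \eqref{TV} in finite dimension, with an absolute constant. There, the relative entropy of $\cN(a',\Gamma')$ with respect to $\cN(a,\Gamma)$ equals
\[
\tfrac12\big(\Gamma^{-1}(a'-a),a'-a\big)+\tfrac12\sum_j\big(\theta_j-\log(1+\theta_j)\big),
\]
where the $\theta_j$ are the eigenvalues of $\Gamma^{-1/2}(\Gamma'-\Gamma)\Gamma^{-1/2}$. We have $\theta_j\geq-\frac34$, so $\theta_j-\log(1+\theta_j)\lesssim\theta_j^2$. Also $\sum_j\theta_j^2\leq4\|\Gamma-\Gamma'\|_{\HS}^2$. Pinsker's inequality, which bounds $2\dTV^2$ by the relative entropy, gives \eqref{TV}.

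For the last assertion, let $P_n$ be the projection on the first $n$ coordinates. The measure $\cN(P_na,\Id+P_n(\Gamma-\Id)P_n)$ differs from $\cN(0,\Id)$ only in a nondegenerate finite-dimensional factor, so it is absolutely continuous with respect to $\cN(0,\Id)$. By \eqref{TV}, it converges to $\cN(a,\Gamma)$ in total variation.
\end{proof}

\subsection{Proof of quasi-invariance}
We start with short times and bounded data.

\begin{lem}\label{lem:local}
Let $R>0$ and $|t|\leq T_R$. If $E\subset H^2$ is a Borel set with $\mu_s(E)=0$, then
\[
\mu_s\big(\{\varphi:\ \|\varphi\|_{H^2}<R,\ \Phi(t)\varphi\in E\}\big)=0 .
\]
\end{lem}

\begin{proof}
The function $\chi(\varphi):=\min\big(1,(R-\|\varphi\|_{H^2})_+\big)$ is $1$-Lipschitz on $H^2$, and it is positive exactly when $\|\varphi\|_{H^2}<R$. Define finite Borel measures on $L^2$ by
\[
\nu_N(G):=\E\big[\chi(\phi_N)\mathbf 1_G(Z_N)\big].
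\]
We will use the following observation. For deterministic $\varphi\in B_{N,R}$ and $h\in H^0_N$,
\begin{equation}\label{law}
\Lambda_N\big(h+L_\varphi(t)\eta_N\big)\quad\text{has law}\quad\cN(\Lambda_Nh,\Gamma_{N,\varphi}).
\end{equation}
Indeed, by (b), $\eta_N=\sum_n\xi_n\Lambda_N^{-1}e_n$ in $L^2$, with independent standard real Gaussian variables $\xi_n$. As $L_\varphi(t)$ is bounded on $L^2$, the coordinate of index $n'$ of $\Lambda_NL_\varphi(t)\eta_N$ is $\sum_n\xi_n(\Lambda_NL_\varphi(t)\Lambda_N^{-1}e_n,e_{n'})$, which gives \eqref{law}.

\smallskip\noindent
\emph{Step 1: $\nu_N\ll\mu_s$.}
If $\chi(\phi_N)>0$, then $\phi_N\in B_{N,R}$ by (d). By \eqref{ZN}, \eqref{law} and the independence in (b), the conditional law of $\Lambda_NZ_N$ given $\mathcal F_N$ is then $\cN(\Lambda_N\Phi(t)\phi_N,\Gamma_{N,\phi_N})$. By Proposition~\ref{prop:cov} and Lemma~\ref{lem:gauss}, this measure is absolutely continuous with respect to $\cN(0,\Id)$, the law of $\Lambda_N\eta_N$. By (c), the conditional law of $Z_N$ is thus absolutely continuous with respect to $\mu_s$. Taking expectations gives $\nu_N\ll\mu_s$.

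\smallskip\noindent
\emph{Step 2: $\nu_N$ converges in total variation.}
Fix a Borel set $G\subset L^2$ and $N\geq2$, and put
\[
p:=\mathbb P(Z_N\in G\mid\mathcal F_N),\qquad p':=\mathbb P(Z_{N/2}\in G\mid\mathcal F_N).
\]
Suppose that $\chi(\phi_N)$ and $\chi(\phi_{N/2})$ are both positive, so that $\phi_N,\phi_{N/2}\in B_{N,R}$. By \eqref{ZN}, \eqref{ZN2} and \eqref{law}, the conditional laws of $\Lambda_NZ_N$ and $\Lambda_NZ_{N/2}$ are Gaussian. Their covariances are $\Gamma_{N,\phi_N}$ and $\Gamma_{N,\phi_{N/2}}$, and their means differ by
\[
N^s\omega_N(D)\big(\Phi(t)\phi_N-\Phi(t)\phi_{N/2}-L_{\phi_{N/2}}(t)w_N\big).
\]
Lemma~\ref{lem:gauss}, Propositions~\ref{prop:mean} and~\ref{prop:cov}, and (d) yield
\[
|p-p'|\leq C_R\big(N^s\|w_N\|_{H^2}\|w_N\|_{L^2}+\|w_N\|_{H^2}\big).
\]
In all cases, we have
\[
|\chi(\phi_N)p-\chi(\phi_{N/2})p'|\leq\|w_N\|_{H^2}+\min\big(\chi(\phi_N),\chi(\phi_{N/2})\big)\,|p-p'| .
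\]
We take expectations and use \eqref{sizew} with the Cauchy--Schwarz inequality:
\[
\dTV(\nu_N,\nu_{N/2})\leq C_R\big(N^{5-s}+N^{\frac72-s}\big).
\]
Since $s>5$, this is summable over dyadic $N$. Hence $\nu_N$ converges in total variation to a finite measure $\nu$, and $\nu\ll\mu_s$ by Step~1.

\smallskip\noindent
\emph{Step 3: identification of the limit.}
Almost surely $\phi_N\to\phi$ in $H^2$, so $\chi(\phi_N)\to\chi(\phi)$. If $\chi(\phi)>0$, then $\phi$ and $\phi_N$ belong to $B_{\infty,R}$ for large $N$, and Proposition~\ref{prop:mean} for the weight $\omega_\infty$ gives
\[
\|\Phi(t)\phi-Z_N\|_{L^2}\leq C_R\|\eta_N\|_{H^2}^2\longrightarrow0 .
\]
By dominated convergence, $\int f\,\dd\nu_N\to\E[\chi(\phi)f(\Phi(t)\phi)]$ for every bounded continuous function $f$ on $L^2$. Therefore $\nu=\Phi(t)_*(\chi\mu_s)$. The lemma now follows from $\nu(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
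Let $t\in\R$, and let $E\subset H^2$ be a Borel set with $\mu_s(E)=0$. Given $R\in\N$, choose $n$ with $|t|/n\leq T_R$ and define
\[
E_0:=E,\qquad E_{j+1}:=\{\varphi:\ \|\varphi\|_{H^2}<R,\ \Phi(t/n)\varphi\in E_j\}.
\]
By Lemma~\ref{lem:local} and induction, $\mu_s(E_n)=0$. The set $E_n$ contains every $\varphi$ such that $\Phi(t)\varphi\in E$ and $\sup_{|\tau|\leq|t|}\|\Phi(\tau)\varphi\|_{H^2}<R$. This supremum is finite for each $\varphi\in H^2$, so taking the union over $R$ gives $\mu_s(\Phi(t)^{-1}E)=0$. Thus $\Phi(t)_*\mu_s\ll\mu_s$ for every $t$. Pushing the relation $\Phi(-t)_*\mu_s\ll\mu_s$ forward by $\Phi(t)$, we obtain $\mu_s\ll\Phi(t)_*\mu_s$.
\end{proof}

\section{Estimate I: the means}\label{sec:mean}

In this section and the next, we write $\omega$ for $\omega_N$ and $\|\cdot\|_j$ for $\|\cdot\|_{N,j}$. These norms are invariant under complex conjugation and under $\e^{it\Delta}$. No constant depends on $N$.

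\begin{lem}\label{lem:product}
For $k,l\in\Z^3$ and $j\in\{0,2\}$,
\begin{equation}\label{product}
\omega(k+l)\leq2^s\omega(k)\omega(l),\qquad \|fg\|_j\lesssim\|f\|_2\|g\|_j .
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $m(k+l)\leq2^s\max(m(k),m(l))$ and $\omega\geq1$. It implies $\omega|\widehat{fg}|\leq2^s(\omega|\widehat f|)*(\omega|\widehat g|)$. Since $\sum_{k\in\Z^3}\jb k^{-4}<\infty$, we have $\|\omega\widehat f\|_{\ell^1}\lesssim\|f\|_2$, and the case $j=0$ follows from Young's inequality. For $j=2$, use also $\jb{k+l}^2\lesssim\jb k^2+\jb l^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $F(u):=u^3\ov u^2$ and
\[
q(u,v):=F(v)-F(u)-V_u(v-u)-W_u\ov{(v-u)} .
\]
This is a sum of monomials of degree five in $u$, $v-u$ and their conjugates, each containing at least two factors $v-u$ or $\ov{v-u}$. By \eqref{product}, for $u,v\in B_{N,2R}$ and $j\in\{0,2\}$,
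\begin{gather*}
\|F(v)-F(u)\|_j\leq C_R\|v-u\|_j,\qquad \|V_uz+W_u\ov z\|_0\leq C_R\|z\|_0,\\
\|q(u,v)\|_0\leq C_R\|v-u\|_2\|v-u\|_0 .
\end{gather*}
Choose $T_R\leq1$ such that $C_RT_R\leq\frac12$, and let $I=[-T_R,T_R]$. For data in $B_{N,R}$, the Duhamel map of \eqref{NLS} is a contraction of $C(I;B_{N,2R})$. By uniqueness in $C(I;H^2)$, the fixed points with data $\varphi$ and $\psi$ are $u(t)=\Phi(t)\varphi$ and $v(t)=\Phi(t)\psi$. Duhamel's formula also gives
\begin{equation}\label{lip}
\sup_I\|v-u\|_j\leq2\|\psi-\varphi\|_j,\qquad j\in\{0,2\}.
\end{equation}
The same contraction argument for \eqref{lin} shows that $L_\varphi(t)$ has norm at most $2$ on $H^0_N$ for $t\in I$. Finally, $r(t):=v(t)-u(t)-L_\varphi(t)(\psi-\varphi)$ solves
\[
i\partial_tr+\Delta r=V_ur+W_u\ov r+q(u,v),\qquad r(0)=0 .
\]
Hence $\sup_I\|r\|_0\leq\frac12\sup_I\|r\|_0+\sup_I\|q(u,v)\|_0$, and \eqref{lip} concludes the proof.
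\end{proof}

We record a consequence for the potentials. On $C(I;H^2_N)\cap C^1(I;H^0_N)$, consider the norm
\[
\|f\|_Y:=\sup_{t\in I}\big(\|f(t)\|_2+\|\partial_tf(t)\|_0\big).
\]
By \eqref{NLS} and \eqref{lip}, $\|v-u\|_Y\leq C_R\|\psi-\varphi\|_2$. Comparing with the zero solution, we get $\|u\|_Y+\|v\|_Y\leq C_R$. By \eqref{product} and the Leibniz rule, $\|fg\|_Y\lesssim\|f\|_Y\|g\|_Y$. Therefore
\begin{equation}\label{potentials}
\|V_u\|_Y+\|W_u\|_Y\leq C_R,\qquad \|V_u-V_v\|_Y+\|W_u-W_v\|_Y\leq C_R\|\varphi-\psi\|_2 .
\end{equation}
These constants do not increase if $T_R$ is decreased.

\section{Estimate II: the covariances}\label{sec:cov}

Let $N<\infty$. Given $V$ and $W$ with finite $Y$ norms, $V$ being \emph{real-valued}, define operators on $L^2$ by
\[
A(t)z:=-i\e^{-it\Delta}\omega(D)\big(V(t)\zeta+W(t)\ov\zeta\,\big),\qquad\text{where }\ \zeta=\omega(D)^{-1}\e^{it\Delta}z,
\]
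and
\[
S(t):=\int_0^t\big(A(\tau)+A(\tau)^*\big)\,\dd\tau .
\]
Both depend linearly on $(V,W)$. By \eqref{product}, $A$ and $A^*$ are strongly continuous in $t$. Integrals of operators are understood in the weak sense. The next lemma is the only place where dispersion is used.

\begin{lem}\label{lem:key}
For $t\in I$, we have $\|A(t)\|_{L^2\to L^2}+\|S(t)\|_{\HS}\lesssim\|V\|_Y+\|W\|_Y$.
\end{lem}

\begin{proof}
The bound on $A(t)$ is \eqref{product}. Say that an operator has kernel $(a_{kl},b_{kl})$ if it acts on Fourier coefficients by
\[
\widehat z\ \longmapsto\ \Big(\sum_la_{kl}\widehat z(l)+b_{kl}\ov{\widehat z(l)}\Big)_{k}.
\]
Its adjoint then has kernel $(\ov{a_{lk}},b_{lk})$, and the square of its Hilbert--Schmidt norm is $2\sum_{k,l}(|a_{kl}|^2+|b_{kl}|^2)$. The kernel of $A(t)$ is
\[
-i\,\frac{\omega(k)}{\omega(l)}\Big(\e^{it(|k|^2-|l|^2)}\widehat V(t,k-l),\ \e^{it(|k|^2+|l|^2)}\widehat W(t,k+l)\Big).
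\]
Since $V$ is real, the kernel of $S(t)$ is given by
\begin{align*}
a_{kl}&=-i\Big(\frac{\omega(k)}{\omega(l)}-\frac{\omega(l)}{\omega(k)}\Big)\int_0^t\e^{i\tau(|k|^2-|l|^2)}\widehat V(\tau,k-l)\,\dd\tau,\\
b_{kl}&=-i\Big(\frac{\omega(k)}{\omega(l)}+\frac{\omega(l)}{\omega(k)}\Big)\int_0^t\e^{i\tau(|k|^2+|l|^2)}\widehat W(\tau,k+l)\,\dd\tau .
\end{align*}

We first bound the weights. If $|k|\geq|l|$ and $k\neq0$, the mean value theorem gives
\[
0\leq\omega(k)^2-\omega(l)^2\leq N^{-2s}\big(|k|^{2s}-|l|^{2s}\big)\leq s\,\omega(k)^2\,\frac{|k|^2-|l|^2}{|k|^2}.
\]
We divide by $\omega(k)\omega(l)$ and use $\omega(k)/\omega(l)\leq2^s\omega(k-l)$. Exchanging $k$ and $l$ when $|l|>|k|$, we obtain, for all $k,l$,
\begin{equation}\label{weightdiff}
\Big|\frac{\omega(k)}{\omega(l)}-\frac{\omega(l)}{\omega(k)}\Big|\lesssim\omega(k-l)\,\frac{\big||k|^2-|l|^2\big|}{\jb k^2}.
\end{equation}
Since $\omega$ is even, \eqref{product} also gives $\frac{\omega(k)}{\omega(l)}+\frac{\omega(l)}{\omega(k)}\lesssim\omega(k+l)$.

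Next we bound the integrals. For $h\in C^1(I)$ and $\theta\in\R$, we have
\[
\Big|\int_0^t\e^{i\tau\theta}h(\tau)\,\dd\tau\Big|\lesssim\frac{[h]}{1+|\theta|},\qquad [h]:=|h(0)|+\int_I|h'(\tau)|\,\dd\tau .
\]
This is trivial for $|\theta|\leq1$, and it follows from an integration by parts for $|\theta|>1$. In $a_{kl}$, the denominator absorbs the factor $||k|^2-|l|^2|$ in \eqref{weightdiff}. In $b_{kl}$, the denominator is at least $\jb k^2$. Thus
\[
|a_{kl}|\lesssim\frac{\omega(k-l)\,[\widehat V(\cdot,k-l)]}{\jb k^2},\qquad
|b_{kl}|\lesssim\frac{\omega(k+l)\,[\widehat W(\cdot,k+l)]}{\jb k^2}.
\]
By Minkowski's inequality, $\big\|\omega(n)[\widehat V(\cdot,n)]\big\|_{\ell^2_n}\lesssim\|V\|_Y$, and likewise for $W$. Summing the squares in $l$ and then in $k$, we conclude that
\[
\|S(t)\|_{\HS}^2\lesssim\big(\|V\|_Y^2+\|W\|_Y^2\big)\sum_{k\in\Z^3}\jb k^{-4}\lesssim\|V\|_Y^2+\|W\|_Y^2 .\qedhere
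\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $u(t)=\Phi(t)\varphi$, and let $A_\varphi$, $S_\varphi$ be the operators associated with $(V_u,W_u)$. By \eqref{lin}, the operator $U(t):=\e^{-it\Delta}\Lambda_NL_\varphi(t)\Lambda_N^{-1}$ satisfies $U(t)=\Id+\int_0^tA_\varphi U\,\dd\tau$. Put $K_\varphi:=UU^*-\Id$, so that
\begin{equation}\label{GammaK}
\Gamma_{N,\varphi}=\Id+\e^{it\Delta}K_\varphi(t)\,\e^{-it\Delta}.
\end{equation}
Differentiating $(U^*f,U^*g)$ in time, for $f,g\in L^2$, we find
\begin{equation}\label{eqK}
K_\varphi=S_\varphi+\cT_\varphi K_\varphi,\qquad\text{where}\quad(\cT_\varphi P)(t):=\int_0^t\big(A_\varphi P+PA_\varphi^*\big)\,\dd\tau .
\end{equation}
Write $\|P\|_{\infty}$ and $\|P\|_{\infty,\HS}$ for the suprema over $I$ of the operator norm and of the Hilbert--Schmidt norm of $P(t)$. By Lemma~\ref{lem:key} and \eqref{potentials}, we may decrease $T_R$ so that $T_R\|A_\varphi\|_\infty\leq\frac18$ for all $N$ and all $\varphi\in B_{N,R}$. Then $\|S_\varphi\|_\infty\leq\frac14$, and $\cT_\varphi$ has norm at most $\frac14$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_{\infty,\HS}$. Hence $K_\varphi=\sum_{n\geq0}\cT_\varphi^nS_\varphi$, and
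\[
\|K_\varphi\|_\infty\leq\tfrac13,\qquad \|K_\varphi\|_{\infty,\HS}\leq\tfrac43\|S_\varphi\|_{\infty,\HS}\leq C_R .
\]
By \eqref{GammaK}, the first bound gives $\frac12\Id\leq\Gamma_{N,\varphi}\leq2\,\Id$.

Subtracting the equations \eqref{eqK} for $\varphi$ and $\psi$, we get
\[
K_\varphi-K_\psi=(S_\varphi-S_\psi)+(\cT_\varphi-\cT_\psi)K_\psi+\cT_\varphi(K_\varphi-K_\psi).
\]
All the terms have finite $\|\cdot\|_{\infty,\HS}$ norm, so the last one can be absorbed:
\[
\tfrac34\|K_\varphi-K_\psi\|_{\infty,\HS}\leq\|S_\varphi-S_\psi\|_{\infty,\HS}+2\|A_\varphi-A_\psi\|_\infty\|K_\psi\|_{\infty,\HS}.
\]
Let $v(t)=\Phi(t)\psi$. By Lemma~\ref{lem:key}, applied to $(V_u-V_v,W_u-W_v)$, and by \eqref{potentials}, the right hand side is at most $C_R\|\varphi-\psi\|_2$. In view of \eqref{GammaK}, this proves Proposition~\ref{prop:cov}.
\end{proof}

\appendix
\section{The global flow on $H^2$}\label{app}

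The existence of the flow in Theorem~\ref{thm:main} rests on two published results. Below, $X^1$ and $X^2\subset X^1$ are the solution spaces of \cite{HTT}, whose definition we do not need.
\begin{itemize}
\item \cite[Theorem~1.1]{IP}. For every $\varphi\in H^1(\T^3)$, equation \eqref{NLS} has a unique global solution with datum $\varphi$ in the class $X^1$. This solution is continuous in time with values in $H^1$.
\item \cite[Theorem~1.1]{HTT}, with Sobolev index $2$. For every $\varphi_*\in H^1(\T^3)$, there are an open $H^1$ ball $\mathcal O$ centered at $\varphi_*$ and a time $\tau>0$ such that each datum in $\mathcal O\cap H^2$ has a unique solution in $C([0,\tau);H^2)\cap X^2([0,\tau))$. This solution depends continuously on the datum in $H^2$.
\end{itemize}
Let $\varphi\in H^2$ and $t_0>0$. The orbit of $\varphi$ over $[0,t_0]$, given by the first result, is compact in $H^1$. It is therefore covered by finitely many balls $\mathcal O$, which have a common existence time. Applying the second result finitely many times, we see that the solution belongs to $C([0,t_0];H^2)$ and depends continuously on $\varphi\in H^2$. Negative times follow from the symmetry $u(t)\mapsto\ov{u(-t)}$. Since $H^2$ is an algebra, solutions are unique in $C(I;H^2)$ by Gronwall's inequality. Thus $\Phi(t)$ is a group of homeomorphisms of $H^2$ with continuous orbits. Nothing else from the critical theory is used in this paper.

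\end{document}
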